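\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{defi}[Theorem]{Definition}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\roman{enumi})}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Metric lines in subRiemannian nilpotent groups and in jet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

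\begin{abstract}
We study isometric embeddings of the real line in nilpotent Lie groups with left-invariant subRiemannian metrics. We prove that the control of every such metric line differs from a constant unit vector by a square-integrable function. In particular, metric lines in Carnot groups have a unique blow-down. In metabelian groups the control converges to that vector at both ends, which proves the necessity half of a conjecture of Bravo-Doddoli, Le Donne and Paddeu. The exponent $2$ is optimal, and convergence can fail if the group is not metabelian. The sufficiency half of the conjecture is false already in step $3$. For jet spaces of curves we replace it with a complete classification of the normal trajectories that are metric lines once the order of the jets is large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a simply connected nilpotent Lie group with a left-invariant subRiemannian structure, given by a scalar product on a subspace $\Delta$ that generates $\Lie(G)$. We study \emph{metric lines} and \emph{metric rays} in $G$, that is, isometric embeddings $\gamma:I\to G$ with $I=\R$ or $I=[0,\infty)$. Up to left translation, such a curve is determined by its \emph{control} $u:=\df L_\gamma^{-1}\dot\gamma$, which is almost everywhere a unit vector of $\Delta$. In Carnot groups of step $2$ metric lines have constant control (see \cite{Hak}), but this is no longer so in the Engel group \cite{AS}.

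Bravo-Doddoli, Le Donne and Paddeu \cite{BLP} approach the problem through symplectic reduction by an abelian subgroup $A\supseteq[G,G]$. Suppose that $G$ is a Carnot group and that the orthogonal complement of $\Lie(A)\cap\Delta$ in $\Delta$ is an abelian subalgebra. By their main theorem, a normal trajectory with momentum $\mu$ projects to a motion $x(t)$ in $G/A$ with Hamiltonian $\frac12|p|^2+\frac12|F_\mu(x)|^2$. Here $F_\mu$ is a polynomial map, and $F_\mu(x(t))$ is the component of $u(t)$ in $\Lie(A)\cap\Delta$. They deduce \cite[Corollary 1.5]{BLP} that the trajectory is not a metric line in two situations: when $x$ is bounded and a regular value condition holds, and when $F_\mu(x(t))$ has different limits at $\pm\infty$. They propose the following.

\begin{Conjecture}[{\cite[Conjecture 1.6]{BLP}}]\label{conj}
In the setting above, a unit-speed normal trajectory is a metric line if and only if the limits of $F_\mu(x(t))$ as $t\to\pm\infty$ exist and are equal.
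\end{Conjecture}

Bravo-Doddoli \cite[Conjecture 1.1]{BDEngel} extended this to all Carnot groups: metric lines should be the geodesics whose control has one and the same limit at $\pm\infty$. For results in jet spaces and Engel-type groups see \cite{BM,BDjet,CVB,BDEngel}. For arbitrary Carnot groups, the strongest necessary conditions we know of are those of Hakavuori and Le Donne \cite[Theorem 1.5 and Corollary 1.6]{HL}. They show that, in rank at least $2$, the projection of a metric line to the abelianization stays near a hyperplane, and that \emph{some} blow-down is a one-parameter subgroup. See also \cite[Proposition 2.3]{BDEngel}.

Our main result needs no stratification, no abelian subgroup and no normality assumption.

\begin{Theorem}\label{t main}
Let $G$ be a simply connected nilpotent Lie group with a left-invariant subRiemannian structure. Let $\gamma:I\to G$ be a metric line or ray, with control $u$. Then there is a unit vector $v\in\Delta$ such that
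\begin{equation}\label{e L2}
\int_I|u(t)-v|^2\,\df t<\infty .
\end{equation}
Moreover, if $\pi:G\to G/[G,G]$ is the projection, there is $C\geq0$ such that
\begin{equation}\label{e rough}
|t-s|-C\leq|\pi\gamma(t)-\pi\gamma(s)|\leq|t-s|,\qquad\forall s,t\in I.
\end{equation}
\end{Theorem}

\begin{Cor}\label{c blowdown}
Let $\gamma$ be a metric line in a subRiemannian Carnot group with dilations $\delta_h$. As $h\to0^+$, the curves $t\mapsto\delta_h\gamma(t/h)$ converge locally uniformly to $t\mapsto\exp(tv)$.
\end{Cor}

When the group is \emph{metabelian}, i.e., $[G,G]$ is abelian, we get pointwise convergence.

\begin{Theorem}\label{t metabelian}
In the setting of Theorem \ref{t main}, assume that $G$ is metabelian. Then $u(t)\to v$ as $|t|\to\infty$ outside a null set. In particular, the ``only if'' part of Conjecture \ref{conj} is true.
\end{Theorem}

Both theorems are sharp.

\begin{Theorem}\label{t sharp}
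\begin{enumerate}
\item For every $0<p<2$ there is a normal metric line in a metabelian Carnot group with $\int_\R|u-v|^p\,\df t=\infty$.
\item There is a metric line in a Carnot group of rank $4$ whose control has no essential limit as $t\to+\infty$.
\end{enumerate}
\end{Theorem}

We examine the ``if'' part of Conjecture \ref{conj} in the jet spaces $J^k:=J^k(\R,\R^m)$. A unit-speed normal trajectory in $J^k$ is the horizontal lift of a curve $(x,y)$ in $\R\times\R^m$ with
\begin{equation}\label{e reduced}
\dot y=F(x),\qquad\ddot x=\tfrac12U'(x),\qquad\dot x^2=U(x),\qquad U:=1-|F|^2,
\end{equation}
where $F:\R\to\R^m$ is a polynomial of degree at most $k$. Thus a solution of \eqref{e reduced} defines a normal trajectory $\gamma^k$ in $J^k$ for each $k\geq\deg F$. If $\gamma^k$ is a metric line, so is $\gamma^{k+1}$.

Solutions with constant control give metric lines. Those with nonconstant periodic control do not, by \eqref{e L2}. We call the remaining solutions \emph{separatrices}. Along a separatrix, $x(t)$ tends to multiple zeros $x_\pm$ of $U$ as $t\to\pm\infty$. It is \emph{homoclinic} if $x_-=x_+$ and \emph{heteroclinic} otherwise. Let $r_\pm$ and $\nu_\pm$ be the orders of vanishing at $x_\pm$ of $U$ and of $F-F(x_\pm)$, respectively.

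\begin{Theorem}\label{t jets}
For a separatrix, $\gamma^k$ is a metric line for some, equivalently for all sufficiently large, $k$ if and only if
\[
F(x_-)=F(x_+),\qquad r_\pm\leq4\nu_\pm+1,\qquad r_\pm\neq3 .
\]
When $m=1$ the second condition is automatic, since then $r_\pm=\nu_\pm$.
\end{Theorem}

\begin{Cor}\label{c false}
\begin{enumerate}
\item The ``if'' part of Conjecture \ref{conj} holds in step at most $2$. It fails in the step $3$ group $J^2(\R,\R^2)$, and in $J^k(\R,\R)$ for every $k\geq3$.
\item Let $m=1$ and $k\geq4$. There are a homoclinic separatrix with $\deg F=3$ and a heteroclinic one with $\deg F=4$, both with $r_\pm=2$ and $F(x_-)=F(x_+)$, for which $\gamma^k$ is not a metric line.
\end{enumerate}
\end{Cor}

So Conjecture \ref{conj} is true in exactly one direction, while its extension in \cite{BDEngel} fails in both. Part (ii) shows that the threshold for $k$ in Theorem \ref{t jets} is not controlled by $\deg F$. It also contradicts \cite[Theorem A]{BDjet}, which states that all heteroclinic separatrices with $F(x_-)=F(x_+)$ are metric lines in $J^k(\R,\R)$. Our example needs only \cite[Corollary 1.5]{BLP} and the fact that limits of metric lines are metric lines.

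For a fixed $k$ we obtain a necessary and sufficient criterion, Proposition \ref{p criterion}, but not a list in closed form. We do not classify metric lines when $\dim(G/A)\geq2$, and we do not know whether the line in Theorem \ref{t sharp}(ii) is normal.

The idea behind Theorem \ref{t main} is to work with a smallest connected subgroup $K$ from which $\gamma$ stays at bounded distance. By minimality, end-point errors in $[K,K]$ can be corrected at arbitrarily small cost. For this we apply inside $K$ the error correction method of \cite{LM,HL}. The problem then becomes abelian, and we solve it by cutting and rearranging arcs, in the spirit of Burago \cite{Bur}. For Theorem \ref{t jets} we use calibrations as in \cite{BM}, but we let the calibrating polynomial depend on the range of the competitor.

\subsection{Organization of the paper}
Section \ref{s prelim} collects notation and three auxiliary lemmas. In Section \ref{s lines} we prove Theorem \ref{t main}, Corollary \ref{c blowdown} and Theorem \ref{t metabelian}. Section \ref{s jets} treats jet spaces and proves Theorem \ref{t jets}. The examples of Section \ref{s examples} give Corollary \ref{c false} and Theorem \ref{t sharp}. A lemma on polynomials is proved in the appendix.

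\section{Preliminaries}\label{s prelim}
The letters $c,C$ denote positive constants that may change from line to line.

\subsection{SubRiemannian nilpotent groups}
Let $G$ and $\Delta\subseteq\g:=\Lie(G)$ be as in the introduction. The subRiemannian distance $d$ is left-invariant and proper, and it induces the manifold topology. Connected Lie subgroups of $G$ are closed and simply connected.

Put $\g':=[\g,\g]$, and let $\mathfrak v$ be the orthogonal complement of $\Delta\cap\g'$ in $\Delta$. Since $\g=\mathfrak v\oplus\g'$, we identify $G/[G,G]$ with the Euclidean space $\mathfrak v$. If $\gamma$ has control $u$, then $(\pi\gamma)'$ is the orthogonal projection of $u$ to $\mathfrak v$. In particular, $\pi$ is $1$-Lipschitz.

Let $\g_j$ be the lower central series and choose decompositions $\g_j=\mathfrak m_j\oplus\g_{j+1}$. We use Guivarc'h's estimate \cite{Gui}: if $Z=\sum Z_j$ with $Z_j\in\mathfrak m_j$, then $d(1,\exp Z)\leq C(1+\max_j|Z_j|^{1/j})$.

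\begin{lemma}\label{l stable}
For every $g\in G$ we have $d(1,g^n)\leq n|\pi g|+o(n)$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Write $\log g=X+Y$ with $X\in\mathfrak v$ and $Y\in\g'$. By the Baker--Campbell--Hausdorff formula, $\log(\exp(-nX)g^n)$ is a polynomial in $n$. Its coefficient of degree $j$ is a combination of brackets of length $j$ that contain $Y$, so it lies in $\g_{j+1}$. Hence the component in $\mathfrak m_j$ is $O(n^{j-1})$, and $d(\exp(nX),g^n)=o(n)$.
\end{proof}

\subsection{Convex hulls}
\begin{lemma}\label{l convex}
Let $S=-S$ be a nonempty subset of a finite-dimensional vector space. Let $L$ be the common kernel of the linear functionals that are bounded on $S$. Then $L\subseteq\conv S$, and $S$ lies within bounded distance of $L$.
\end{lemma}
\begin{proof}
The functionals bounded on $S$ provide coordinates on the quotient by $L$. This gives the second claim. For the first, note that $L$ lies in the span of $S$. If $w\in L\setminus\conv S$, separation inside this span gives a functional $\chi$, not identically zero on $S$, with $\chi\leq\chi(w)$ on $S$. By symmetry $|\chi|\leq\chi(w)$ on $S$. So $\chi$ is bounded on $S$, whence $\chi(w)=0$ and $\chi|_S=0$, a contradiction.
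\end{proof}

We need the theorem of Stromquist and Woodall \cite{SW}: given $n$ nonatomic probability measures on a compact interval and $\theta\in[0,1]$, some union of at most $n$ subintervals has measure $\theta$ for each of them.

\begin{lemma}\label{l cut}
Let $\zeta:I\to\R^D$ be Lipschitz. Every point in the convex hull of $\{\zeta(t)-\zeta(s):s,t\in I\}$ has the form $\int_{B_+}\dot\zeta-\int_{B_-}\dot\zeta$, where each of $B_\pm\subseteq I$ is a union of at most $(2D+1)(D+1)$ bounded intervals.
\end{lemma}
\begin{proof}
By Carath\'eodory's theorem the point is $\int f\dot\zeta$, where $f$ is a step function with $|f|\leq1$ and with at most $2D+1$ bounded intervals of constancy in its support. On each of these, apply the theorem above with $\theta=|f|$ to the normalizations of the measures $\df t$ and $(C+\dot\zeta_i)\df t$, $i=1,\dots,D$, where $C>\|\dot\zeta\|_\infty$. Put the resulting set in $B_+$ or $B_-$ according to the sign of $f$.
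\end{proof}

\subsection{Jet spaces}
The Carnot group $J^k$ has step $k+1$. It has coordinates $(x,\theta_0,\dots,\theta_k)\in\R\times(\R^m)^{k+1}$ in which horizontal curves satisfy $\df\theta_j=\frac{x^j}{j!}\df y$, where $y:=\theta_0$. Their length is the Euclidean length of $(x,y)$.

Let $\PP_k$ be the space of polynomial maps $\R\to\R^m$ of degree at most $k$. Two horizontal curves with the same initial point have the same end-point exactly when they have the same final value of $x$ and the same \emph{moments}
\[
\int\ip{P(x)}{\df y},\qquad P\in\PP_k .
\]
Equations \eqref{e reduced} are the reduction of \cite[Theorem 1.2]{BLP} for $A=\{x=0\}$.

\section{Metric lines in nilpotent groups}\label{s lines}
In this section $\gamma:I\to G$ is a fixed metric line or ray. For $s\leq t$ in $I$ and $g\in G$, set
\[
e(s,t;g):=d(\gamma(s),g\gamma(t))-(t-s).
\]
The triangle inequality through $g\gamma(t)$ and $g\gamma(s')$, together with left-invariance, gives
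\begin{equation}\label{e subadd}
e(s,t';gg')\leq e(s,t;g)+e(s',t';g'),\qquad s\leq t\leq s'\leq t'.
\end{equation}

\begin{defi}
A subgroup $N<G$ is \emph{negligible} if $e(s,t;g)\geq0$ for all $s<t$ in $I$ and all $g\in N$.
\end{defi}

The trivial subgroup is negligible because $\gamma$ is an isometric embedding.

\subsection{The smallest subgroup near the curve}
Among the connected Lie subgroups $K$ with $\sup_td(\gamma(t),K)<\infty$, choose one of least dimension. The family is nonempty since it contains $G$. Write
\[
\gamma(t)=\kappa(t)h(t),\qquad\kappa(t)\in K,\quad d(1,h(t))\leq R .
\]
No regularity of $\kappa$ is required. Let $z(t)$ be the class of $\kappa(t)$ in the vector space $\bar K:=K/[K,K]$. Since $d$ is proper and $K$ is closed, $z(t)-z(s)$ is uniformly bounded for $|t-s|\leq1$.

\begin{lemma}\label{l unbounded}
No nonzero linear functional on $\bar K$ is bounded on $z(I)$.
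\end{lemma}
\begin{proof}
Such a functional gives a surjective homomorphism $\chi:K\to\R$ that is bounded on $\kappa(I)$. Choose $Z\in\Lie(K)$ with $\chi(\exp Z)=1$. The point $\kappa(t)\exp(-\chi(\kappa(t))Z)$ lies in $\ker\chi$, at bounded distance from $\gamma(t)$. As $\ker\chi$ is connected and of smaller dimension than $K$, this is impossible.
\end{proof}

\begin{lemma}\label{l negligible}
The subgroup $[K,K]$ is negligible.
\end{lemma}
\begin{proof}
Let $K_j=\exp\mathfrak k_j$ be the lower central series of $K$. We use descending induction. Let $j\geq2$, assume that $K_{j+1}$ is negligible, and fix $g\in K_j$ and $s<t$.

Identify $K_j/K_{j+1}$ with $\mathfrak k_j/\mathfrak k_{j+1}$. The bracket induces a bilinear map $\bar K\times\mathfrak k_{j-1}\to\mathfrak k_j/\mathfrak k_{j+1}$ whose image spans the target. For $s'<t'$ and $Z\in\mathfrak k_{j-1}$, put
\[
\omega(s',t',Z):=\exp(-\Ad_{\kappa(s')}Z)\exp(\Ad_{\kappa(t')}Z).
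\]
Modulo $\mathfrak k_{j+1}$ we have $\Ad_\kappa Z\equiv Z+[\log\kappa,Z]$, and the last term is central. Therefore $\omega(s',t',Z)$ lies in $K_j$ and has class $[z(t')-z(s'),Z]$. By \eqref{e subadd},
\begin{equation}\label{e cheap}
e\big(s',t';\omega(s',t',Z)\big)\leq d\big(h(s'),\exp(-Z)h(s')\big)+d\big(h(t'),\exp(Z)h(t')\big).
\end{equation}
Since $h$ is bounded, the right side tends to $0$ as $Z\to0$, uniformly in $s',t'$.

Let $b_1,\dots,b_D$ be a basis of $\bar K$. Write the class of $g^{-1}$ as $\sum_i[b_i,Y_i]$ with $Y_i\in\mathfrak k_{j-1}$. Let $S$ be the set of vectors $\pm(z(t')-z(s'))$ with $[s',t']\subseteq I\setminus(s,t)$. A functional that is bounded on $S$ is bounded on $z(I)$. By Lemmas \ref{l unbounded} and \ref{l convex}, $\conv S=\bar K$.

Hence, for every $M>0$, each $Mb_i$ is a convex combination of $D+1$ elements of $S$. Subdivide the intervals involved at all of their end-points. We get at most $2D(D+1)$ intervals $[s_l,t_l]\subseteq I\setminus(s,t)$ with disjoint interiors, and numbers $a_{il}$, such that
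\[
b_i=\sum_la_{il}\big(z(t_l)-z(s_l)\big),\qquad|a_{il}|\leq1/M .
\]
Set $Z_l:=\sum_ia_{il}Y_i$ and $\omega_l:=\omega(s_l,t_l,Z_l)$. The product of $g$ and the $\omega_l$, taken in the order of their intervals, has class zero. So it lies in $K_{j+1}$. The induction hypothesis and \eqref{e subadd} give
\[
0\leq e(s,t;g)+\sum_le(s_l,t_l;\omega_l).
\]
Let $M\to\infty$. The number of terms stays bounded and $Z_l=O(1/M)$, so \eqref{e cheap} yields $e(s,t;g)\geq0$.
\end{proof}

\subsection{The asymptotic direction}
\begin{proof}[Proof of Theorem \ref{t main}]
For $w\in\bar K$, let $\rho(w)$ be the infimum of $d(1,g)$ over the $g\in K$ of class $w$. The function $\rho$ is subadditive and locally bounded. The homomorphism $\pi|_K$ induces a linear map $\bar\pi:\bar K\to\mathfrak v$, and Lemma \ref{l stable} gives
\begin{equation}\label{e stable}
\rho(nw)\leq n|\bar\pi w|+o(n).
\end{equation}
The elements of class $z(t)-z(s)$ are the $\kappa(s)^{-1}g\kappa(t)$ with $g\in[K,K]$. Moreover, $d(\kappa(s),g\kappa(t))$ differs from $d(\gamma(s),g\gamma(t))$ by at most $2R$. So Lemma \ref{l negligible} gives
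\begin{equation}\label{e abelian}
\big|\rho(z(t)-z(s))-(t-s)\big|\leq C,\qquad s\leq t .
\end{equation}
Replace $z$ with its piecewise affine interpolation at integer times. This changes $z$ by a bounded amount and makes it Lipschitz. Estimate \eqref{e abelian} persists with a larger constant, and $\bar\pi z-\pi\gamma$ remains bounded.

Put $\zeta(t):=(t,z(t))\in\R\times\bar K$ and $S:=\{\zeta(t)-\zeta(s):s,t\in I\}$. We claim that
\begin{equation}\label{e hull}
\tau\leq\rho(w)+C,\qquad\forall(\tau,w)\in\conv S .
\end{equation}
Let $B_\pm$ be given by Lemma \ref{l cut}, so that $\tau=|B_+|-|B_-|$. Choose $[s,t]\subseteq I$ containing $B_+$. Then
\[
z(t)-z(s)=w+\int_{B_-}\dot z+\int_{[s,t]\setminus B_+}\dot z .
\]
The two domains of integration consist of a number of intervals that is bounded in terms of $\dim\bar K$. By subadditivity and \eqref{e abelian},
\[
t-s\leq\rho(w)+|B_-|+(t-s-|B_+|)+C,
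\]
which is \eqref{e hull}.

Let $L\subseteq\conv S$ be the subspace given by Lemma \ref{l convex}. For $(\tau,w)\in L$, apply \eqref{e hull} to $(n\tau,nw)$ and use \eqref{e stable}. We get $\tau\leq|\bar\pi w|$ on $L$. Since $S$ lies within bounded distance of $L$, we have $\tau\leq|\bar\pi w|+C$ on $S$. This proves the first inequality in \eqref{e rough}. The second holds because $\pi$ is $1$-Lipschitz.

For $t-s>C$, let $v_{s,t}\in\mathfrak v$ be the unit vector in the direction of $\pi\gamma(t)-\pi\gamma(s)$. Then
\[
\int_s^t|u-v_{s,t}|^2=2(t-s)-2|\pi\gamma(t)-\pi\gamma(s)|\leq2C .
\]
Let $[s,t]$ exhaust $I$ along a sequence for which $v_{s,t}$ converges, and call the limit $v$. Fatou's lemma gives \eqref{e L2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c blowdown}]
The curve $\delta_h\gamma(\cdot/h)$ has control $u(\cdot/h)$, and $\|u(\cdot/h)-v\|_{L^2}^2=h\|u-v\|_{L^2}^2\to0$. Also $\delta_h\gamma(0)\to1$. The claim follows from the continuous dependence of horizontal curves on their controls and initial points.
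\end{proof}

\subsection{Metabelian groups}
\begin{proof}[Proof of Theorem \ref{t metabelian}]
Let $\Lambda$ be the space of $\mu\in(\g')^*$ for which $\mu\circ\Ad_{\gamma(t)}|_{\g'}$ is bounded in $t$. Let $\mathfrak n\subseteq\g'$ be its annihilator. Since $\g'$ is abelian, the operators $\Ad_g|_{\g'}$ commute with each other. So $\Lambda$ is $G$-invariant and $\mathfrak n$ is an ideal of $\g$. By construction, $\Ad_{\gamma(t)}$ is bounded as an operator on $\g'/\mathfrak n$.

\emph{Step 1: $N:=\exp\mathfrak n$ is negligible.} Fix $g\in N$, $s<t$ and $M>0$. Apply Lemma \ref{l convex} to the set of vectors $\Ad_{\gamma(\tau)}Z$ with $\tau\in I\setminus(s,t)$ and $Z$ in the unit ball of $\g'$. By Carath\'eodory's theorem we can write
\[
-\log g=\sum_{i=0}^{\dim\g'}\Ad_{\gamma(\tau_i)}Z_i,\qquad\tau_i\in I\setminus(s,t),\quad Z_i\in\g',\quad|Z_i|\leq1/M .
\]
The elements $g_i:=\exp(\Ad_{\gamma(\tau_i)}Z_i)$ satisfy $e(\tau_i,\tau_i;g_i)=d(1,\exp Z_i)$. Their product with $g$, in any order, is $1$. So \eqref{e subadd} gives $0\leq e(s,t;g)+\sum_id(1,\exp Z_i)$, and we let $M\to\infty$.

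\emph{Step 2: $[v,\g']\subseteq\mathfrak n$.} On $\g'/\mathfrak n$ the bounded unipotent operators $\Ad_{\gamma(t)}$ have bounded logarithms. These logarithms are $\ad(\pi\gamma(t))$, because $\g'$ is abelian. By \eqref{e L2} we have $\pi\gamma(t)/t\to v$. Hence $\ad v$ vanishes on $\g'/\mathfrak n$.

\emph{Step 3: $\ip uv$ is Lipschitz.} By Step 2, $\mathfrak a:=(\R v+\g')/\mathfrak n$ is an abelian ideal of $\g/\mathfrak n$. Let $Y(t)\in\mathfrak a$ be the class of $\Ad_{\gamma(t)}v$. Its derivative is the class of $\Ad_{\gamma(t)}[u(t),v]$, which is bounded. So $Y$ is Lipschitz.

Let $f\in L^\infty(I)$ be supported in $[s,t]$ and satisfy $\int fY=0$. Let $\gamma_\eps$ have control $u+\eps fv$, with $\gamma_\eps(s)=\gamma(s)$. The curve $g_\eps:=\gamma_\eps\gamma^{-1}$ has left logarithmic derivative $\eps f\Ad_\gamma v$. Since $\mathfrak a$ is abelian, the image of $g_\eps(t)$ in $G/N$ is $\exp(\eps\int fY)=1$. Step 1 now gives
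\[
\int_s^t|u+\eps fv|\geq d\big(\gamma(s),g_\eps(t)\gamma(t)\big)\geq t-s,\qquad\forall\eps\in\R .
\]
Differentiating at $\eps=0$ we get $\int f\ip uv=0$. By linear algebra there is $\mu\in\mathfrak a^*$ with $\ip uv=\mu(Y)$ almost everywhere.

Thus $|u-v|^2=2-2\ip uv$ agrees almost everywhere with a Lipschitz function. Being integrable, this function tends to $0$ at infinity.

A normal trajectory has continuous control, so for it $u(t)\to v$ in the ordinary sense. In Conjecture \ref{conj}, $F_\mu(x(t))$ is a component of $u(t)$, and the last claim follows.
\end{proof}

\section{Normal metric lines in jet spaces}\label{s jets}
Fix a separatrix. Translations, dilations and the reflection $x\mapsto-x$ preserve metric lines. So we may assume that the closure of the range of $x$ is $[0,1]$ and that $x_-=0$. Write
\[
U(\xi)=U_*(\xi)\,\xi^{r_0}(1-\xi)^{r_1},\qquad U_*>0\text{ on }[0,1].
\]
In the heteroclinic case $x_+=1$, and we put $N:=1$. In the homoclinic case $x_+=0$ and $r_1=1$, and we put $N:=2$. In both cases
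\[
\int_\R f(x(t))\,\df t=N\int_0^1\frac{f(\xi)}{\sqrt{U(\xi)}}\,\df\xi .
\]
In integrals with respect to $\df t$, functions of $\xi$ are evaluated at $x(t)$ unless we indicate otherwise.

\subsection{A criterion}
We call $\Omega=[a,b]$ \emph{admissible} if $a\leq0<b$ and, when $N=1$, also $b\geq1$. Let $n(\xi):=N$ on $[0,1]$ and $n(\xi):=2$ elsewhere. For a continuous map $P$ with $|P|\leq1$ on $\Omega$, define
\[
\GG(P,\Omega):=\int_\R\ip{P-F}F\,\df t+\int_\Omega n\sqrt{1-|P|^2}\,\df\xi-N\int_0^1\sqrt U\,\df\xi .
\]
For large $|t|$ we have $x(t)\in\Omega$, and the first integrand is then at most $U(x(t))$, which is integrable. So $\GG(P,\Omega)\in[-\infty,\infty)$ is well defined. We say that $P$ \emph{calibrates} $\Omega$ if $|P|\leq1$ on $\Omega$ and $\GG(P,\Omega)\geq0$.

\begin{Prop}\label{p criterion}
Let $k\geq\deg F$. Then $\gamma^k$ is a metric line if and only if every admissible interval is calibrated by some $P\in\PP_k$.
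\end{Prop}
\begin{proof}
Suppose that an arc of $\gamma^k$ can be replaced by a curve that is shorter by $\eta>0$. Let $(\tilde x,\tilde y)$ be the whole modified curve. The closure $\Omega$ of the range of $\tilde x$ is admissible, and $\tilde x$ takes almost every value $\xi\in\Omega$ at least $n(\xi)$ times.

Let $P\in\PP_k$ satisfy $|P|\leq1$ on $\Omega$. For large $T$, let $\Gamma_T$ be the part of the modified curve between $\gamma^k(-T)$ and $\gamma^k(T)$. The Cauchy--Schwarz inequality and the equality of moments give
\[
2T-\eta\geq\int_{-T}^T\ip PF\,\df t+\int_{\Gamma_T}\sqrt{1-|P(\tilde x)|^2}\,|\df\tilde x| .
\]
Subtract $2T=\int_{-T}^T(|F|^2+U)\,\df t$ and let $T\to\infty$. We obtain $\GG(P,\Omega)\leq-\eta$, so $\Omega$ is not calibrated.

Conversely, let $\gamma^k$ be a metric line and let $\Omega=[a,b]$ be admissible. For large $T$, let $\xi_T$ be the unit-speed path in $\Omega$ that goes from $x(-T)$ to $a$, then to $b$, then to $x(T)$. For $\lambda\in\PP_k^*$, let $\Phi(\lambda)$ be the infimum of $\int\sqrt{1+|f|^2}$ over the bounded $\R^m$-valued $f$ with $\int\ip{P(\xi_T)}f=\lambda(P)$ for all $P\in\PP_k$. The function $\Phi$ is convex. It is finite because no nonzero polynomial vanishes on $\Omega$.

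For $\lambda_T(P):=\int_{-T}^T\ip PF\,\df t$, minimality of $\gamma^k$ gives $\Phi(\lambda_T)\geq2T$. If $P_T\in\PP_k$ is a subgradient of $\Phi$ at $\lambda_T$, then for all $f$
\[
\int\Big(\sqrt{1+|f|^2}-\ip{P_T(\xi_T)}f\Big)\geq2T-\lambda_T(P_T).
\]
Taking the infimum over $f$, we find that $|P_T|\leq1$ on $\Omega$ and
\[
\int_{-T}^T\ip{P_T-F}F\,\df t+\int\sqrt{1-|P_T(\xi_T)|^2}\geq\int_{-T}^TU\,\df t .
\]
Along a sequence $T\to\infty$ we have $P_T\to P$ in $\PP_k$. The multiplicity of $\xi_T$ is at most $3$ and tends to $n$ almost everywhere on $\Omega$. Fatou's lemma, in its version for functions with an integrable upper bound, gives $\GG(P,\Omega)\geq0$.
\end{proof}

\subsection{Zeros of order three}
\begin{lemma}\label{l cubic}
If $r_-=3$ or $r_+=3$, then $\gamma^k$ is not a metric line for any $k$.
\end{lemma}
\begin{proof}
Reversing time and changing coordinates, we may assume that $x(t)\to0$ as $t\to+\infty$ and that $U(\xi)=c_0\xi^3+O(\xi^4)$ with $c_0>0$. Fix $\chi\in C_c^\infty(\R)$ with $\int\chi=0$ and $\int\chi^3<0$. For small $\eps>0$ and then large $T$, put
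\[
\varphi(t):=\eps\chi(\eps^{3/4}t),\qquad\tilde x(t):=x(t)+\varphi(t-T),\qquad\dot{\tilde y}:=F(\tilde x)+f .
\]
Here $f$ is supported in $[0,1]$ and is chosen to restore the moments:
\[
\int_0^1\ip{P(x)}f\,\df t=\int_\R\big(\ip PF(x)-\ip PF(\tilde x)\big)\df t,\qquad\forall P\in\PP_k .
\]
Since $x$ is not constant on $[0,1]$, this linear system has a solution with $\|f\|_{L^\infty}$ at most a fixed multiple of the norm of the right side. As $T\to\infty$ the right side tends to $\int(\ip PF(0)-\ip PF(\varphi))\df t$. This is $O(\eps^{5/4})$, because $\int\varphi=0$.

The equality of the moments for $P=F$ shows that the change of energy is
\[
\int\big(\dot{\tilde x}^2+|\dot{\tilde y}|^2-1\big)\df t=\int\big(\dot{\tilde x}^2-\dot x^2+U(\tilde x)-U(x)+|f|^2\big)\df t .
\]
Its upper limit as $T\to\infty$ is at most
\[
\int\big(\dot\varphi^2+U(\varphi)\big)\df t+O(\eps^{5/2})=c_0\eps^{9/4}\int\chi^3+O(\eps^{5/2}),
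\]
which is negative for small $\eps$. Smaller energy on the same time interval implies smaller length.
\end{proof}

\subsection{Intervals close to the range of the trajectory}
At a zero of $U$ of odd order, $|F|$ exceeds $1$ just outside $[0,1]$, so $F$ has to be modified. The next lemma, proved in Appendix \ref{a poly}, does this for all odd orders $r\geq5$. We write $\|W\|$ for the largest modulus of a coefficient of the polynomial $W$.

\begin{lemma}\label{l poly}
Let $r\geq5$ be odd. For all small $\eps>0$ there is a polynomial $W$ of degree less than $r$, divisible by $\xi^{(r-1)/2}$, such that $Q:=\xi^r+W\geq0$ on $[-\eps,\infty)$ and the following holds. Put $\ell:=(\sqrt Q-\xi^{r/2})^2/(2\xi^{r/2})$ for $\xi>0$, and
\[
D:=\int_{-\eps}^0\sqrt Q-\int_0^1\ell,\qquad E:=\|W\|^2+\eps\int_{-\eps}^0\sqrt Q+\int_0^1\xi\ell .
\]
Then $D>0$, and $\|W\|\to0$ and $E/D\to0$ as $\eps\to0$.
\end{lemma}

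\begin{lemma}\label{l near}
Assume $r_\pm\neq3$. There is $k$ such that every admissible $[a,b]$ with $|a|$ and $|b-1|$ small enough is calibrated by an element of $\PP_k$.
\end{lemma}
\begin{proof}
\emph{Step 1: the multiple zeros.} Let $\Omega_0:=[-\eps_0,1+\eps_1]$, with $\eps_0,\eps_1\geq0$ small and with $\eps_1=0$ if $N=2$. If $r_i$ is odd and $\eps_i>0$, take $W_i,Q_i,\ell_i,D_i,E_i$ from Lemma \ref{l poly}. Otherwise put $Q_i:=\xi^{r_i}$ and $W_i=\ell_i=D_i=E_i:=0$. Define
\[
\tilde U(\xi):=U_*(\xi)Q_0(\xi)Q_1(1-\xi),\qquad w:=\tilde U-U,\qquad P_0:=(1-w/2)F .
\]
Then $\tilde U\geq0$ on $\Omega_0$ and $\|w\|\leq C(\|W_0\|+\|W_1\|)$. The divisibility of the $W_i$ gives $\int_0^1|w|/\sqrt U\leq C\|w\|$. The identity
\[
1-|P_0|^2=(1-w/2)^2\tilde U+w^2(3-w)/4
\]
shows that $|P_0|\leq1$ and $\sqrt{1-|P_0|^2}\geq(1-w/2)\sqrt{\tilde U}$ on $\Omega_0$. On $(0,1)$ we have
\[
\frac{\ip{P_0-F}F}{\sqrt U}+\Big(1-\frac w2\Big)\sqrt{\tilde U}-\sqrt U
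=-\frac{(\sqrt{\tilde U}-\sqrt U)^2}{2\sqrt U}-\frac w2\big(\sqrt{\tilde U}-\sqrt U\big),
\]
and the last term has modulus at most $w^2/\sqrt U$. Since $N\leq2$, it follows that
\begin{equation}\label{e G0}
\GG(P_0,\Omega_0)\geq2\int_{\Omega_0\setminus[0,1]}\Big(1-\frac w2\Big)\sqrt{\tilde U}-2\int_0^1\frac{(\sqrt{\tilde U}-\sqrt U)^2}{2\sqrt U}-C\|w\|^2 .
\end{equation}

On $[-\eps_0,\frac12]$ write $U=\rho^2\xi^{r_0}$ and $\tilde U=\tilde\rho^2Q_0$. Here $\rho$ is smooth and positive, and $\tilde\rho=\rho+O(\|W_1\|)$. For $\xi>0$,
\[
\sqrt{\tilde U}-\sqrt U=\tilde\rho\,(\sqrt{Q_0}-\xi^{r_0/2})+(\tilde\rho-\rho)\xi^{r_0/2}.
\]
Both $\ell_0$ and $|\sqrt{Q_0}-\xi^{r_0/2}|$ are at most $|W_0|\xi^{-r_0/2}$, whose integral over $[0,1]$ is $O(\|W_0\|)$. Expanding the square, we get
\[
\int_0^{1/2}\frac{(\sqrt{\tilde U}-\sqrt U)^2}{2\sqrt U}\leq\rho(0)\int_0^1\ell_0+C(E_0+E_1).
\]
On $[-\eps_0,0]$ we have $(1-w/2)\tilde\rho=\rho(0)+O(\eps_0+\|W_1\|)$, and $\int_{-\eps_0}^0\sqrt{Q_0}\leq\eps_0$. So $[-\eps_0,\frac12]$ contributes at least $2\rho(0)D_0-C(E_0+E_1)$ to the integrals in \eqref{e G0}. (If $W_0=0$, we simply discard $[-\eps_0,0]$.) The interval $[\frac12,1+\eps_1]$ is treated in the same way. As $E_i=o(D_i)$, for small $\eps_0,\eps_1$ we conclude that
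\begin{equation}\label{e gain}
\GG(P_0,\Omega_0)\geq c(D_0+D_1)\geq0 .
\end{equation}
This proves the lemma when $N=1$.

\emph{Step 2: the turning point.} Let $N=2$. Then $\ip F{F'}(1)=-U'(1)/2>0$. As $M\to\infty$, the normalized measures $\xi^{2M-1}U^{-1/2}\df\xi$ on $[0,1]$ concentrate at $1$. So we can fix an integer $M>r_0$ with
\begin{equation}\label{e M}
c_M:=\int_\R\Big(M\ip F{F'}+\frac x2\ip F{F''}\Big)x^{2M-1}\,\df t>0 .
\end{equation}
Given $\Omega=[a,b]$ close to $[0,1]$, let $\phi(\xi):=\xi+\sigma\xi^M$, where the small number $\sigma$ is determined by $\phi(b)=1$. Put $\eps_0:=-\phi(a)$. Then $\phi:\Omega\to\Omega_0=[-\eps_0,1]$ is a diffeomorphism, and we call its inverse $\psi$. With $P_0$ from Step 1, we have $|P_0\circ\phi|\leq1$ on $\Omega$. A change of variables gives
\[
\GG(P_0\circ\phi,\Omega)=\GG(P_0,\Omega_0)+\Psi+\mathcal R,
\]
where
\begin{align*}
\Psi&:=\int_\R\ip{F\circ\phi-F}F\,\df t+2\int_0^1\sqrt U\,(\psi'-1)\,\df\xi,\\
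\mathcal R&:=\int_\R\ip{(P_0-F)\circ\phi-(P_0-F)}F\,\df t\\
&\qquad+2\int_{-\eps_0}^1\Big(\sqrt{1-|P_0|^2}-\sqrt{U\mathbf 1_{[0,1]}}\Big)(\psi'-1)\,\df\xi .
\end{align*}
Integration by parts turns the second term of $\Psi$ into $\int_\R\ip F{F'}(\psi(x)-x)\,\df t$. Moreover $\psi(\xi)=\xi-\sigma\xi^M+M\sigma^2\xi^{2M-1}+O(|\sigma|^3\xi^M)$ on $[0,1]$. Expanding $F\circ\phi$ as well, we see that the linear terms in $\sigma$ cancel and that $\Psi=c_M\sigma^2+O(|\sigma|^3)$.

If $r_0$ is even, then $P_0=F$. Discarding $[a,0]$ gives $\GG(F\circ\phi,\Omega)\geq\Psi\geq0$.

If $r_0$ is odd, we use $|\psi'-1|\leq C|\sigma||\xi|^{M-1}$, and $|\sqrt{1-|P_0|^2}-\sqrt U|\leq C|w|/\sqrt U$ on $(0,1)$. These give $|\mathcal R|\leq C|\sigma|(\|W_0\|+\eps_0^M)$. Since $Q_0(-\eps_0)\geq0$, we have $\eps_0^M\leq\eps_0^{r_0}\leq C\|W_0\|$. By \eqref{e gain} and \eqref{e M},
\[
\GG(P_0\circ\phi,\Omega)\geq cD_0+c\sigma^2-C|\sigma|\|W_0\|\geq cD_0-C'E_0\geq0
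\]
for small $\eps_0$ and $\sigma$. The degree of $P_0\circ\phi$ is bounded independently of $\Omega$.
\end{proof}

\subsection{The classification}
\begin{proof}[Proof of Theorem \ref{t jets}]
The control is $u=(\dot x,F(x))$, and $\int\dot x^2\df t=N\int_0^1\sqrt U$ is finite. Near an end, $|F-F(x_\pm)|^2\df t$ is comparable to $|\xi-x_\pm|^{2\nu_\pm-r_\pm/2}\df\xi$. So the first two conditions of the theorem together are equivalent to \eqref{e L2}. Necessity now follows from Theorem \ref{t main} and Lemma \ref{l cubic}.

Assume the three conditions. By Proposition \ref{p criterion}, it suffices to calibrate all admissible intervals with polynomials of bounded degree. Put
\[
q(\xi):=\xi^{2\lfloor r_0/2\rfloor}(1-\xi)^{2\lfloor r_1/2\rfloor},\qquad B:=U/q .
\]
Then $q\geq0$ on $\R$, $\int_\R q\,\df t<\infty$, and $B$ is a polynomial that is nonnegative on $[0,1]$.

\emph{Long intervals.} Let $q_\Omega:=q/\max_\Omega q$ and $P:=(1-q_\Omega)F(0)$. On $\Omega$ we have $\sqrt{1-|P|^2}\geq q_\Omega$. Also $\int_\Omega q_\Omega\geq c|\Omega|$, by rescaling and the equivalence of norms on polynomials of a given degree. If $\Omega$ is so long that $\max_\Omega q\geq1$, then along the trajectory
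\[
\ip{P-F}F\geq\ip{F(0)}F-1-q=-\tfrac12|u-v|^2-q .
\]
Hence $\GG(P,\Omega)\geq c|\Omega|-C$. So there is $R>2$ such that every admissible $\Omega\not\subseteq[-R,R]$ is calibrated in this way.

\emph{The remaining intervals.} By Lemma \ref{l near}, there is $\eta\in(0,1)$ such that the intervals with $a\geq-3\eta$ and $|b-1|\leq\eta$ are calibrated. Each of the other admissible $\Omega\subseteq[-R,R]$ satisfies
\[
\text{(a)}\quad|\Omega\setminus[0,1]|-|[0,1]\setminus\Omega|\geq\eta,\qquad\text{or}\qquad\text{(b)}\quad b<1-\eta .
\]
For a continuous function $h$ on $[-R,R]$, put $P_h:=(1-qh)F$. Then
\[
1-|P_h|^2=q\,\Theta_h,\qquad\Theta_h:=h(2-qh)+(1-qh)^2B .
\]
For small $\tau>0$, choose $\tau'\in(0,\tau)$ such that $B>-\tau$ on $O:=[-\tau',1+\tau']$. Choose a continuous $h$ with $h=\tau$ on $[0,1]$, with $h\geq\tau$ and $qh\leq1$ on $O$, and with $h=1/q$ outside $O$. Then $\Theta_h>0$ on $[-R,R]$, and $P_h=0$ outside $O$. As $\tau\to0$,
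\[
\GG(P_h,\Omega)\longrightarrow2|\Omega\setminus[0,1]|-N\int_{[0,1]\setminus\Omega}\sqrt U,
\]
uniformly in $\Omega$. So for one fixed small $\tau$ we have $\GG(P_h,\Omega)\geq\eta$ for all $\Omega$ of type (a).

For type (b), subtract from $h$ a large multiple of a nonnegative bump function supported in $(1-\eta,1)$. This does not change $P_h$ on $[-R,1-\eta]\supseteq\Omega$. It makes the first term of $\GG$, namely $-\int qh|F|^2\df t$, as large as we like. So a second function $h$ gives $\GG(P_h,\Omega)\geq\eta$ for all $\Omega$ of type (b).

Positivity of $\Theta_h$ on a compact set is stable under uniformly small changes of $h$. Moreover $\GG(P_h,\Omega)$ is continuous in $h$, uniformly in $\Omega$. By the Weierstrass theorem, both functions $h$ can be replaced by polynomials. The two resulting polynomials $P_h$ calibrate all intervals of types (a) and (b).
\end{proof}

\section{Examples}\label{s examples}

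\subsection{The Engel group}
As an illustration of Proposition \ref{p criterion}, take $F=1-2\xi^2$ in $J^2(\R,\R)$. Here $\int x^2F\,\df t=-\frac13$ and $\int_0^1\sqrt U=\frac23$. For $\Omega=[a,b]$, put $R:=\max\{|a|,b\}$ and $P:=1-2\xi^2/R^2$. Then $\GG(P,\Omega)\geq\frac23(R^{-2}+2R-3)\geq0$. This recovers the metric line of \cite{AS}.

\subsection{Counterexamples to the conjecture}
\begin{proof}[Proof of Corollary \ref{c false}]
(i) In step at most $2$, the control of a normal trajectory solves a constant skew-symmetric linear system. So $F_\mu(x(t))$ is almost periodic, and it is constant if it has a limit. Since $F_\mu$ is affine, $\ddot x=-(\df F_\mu)^{T}F_\mu(x)$ is then constant. It vanishes because $\dot x$ is bounded. The control is therefore constant, and the trajectory is a metric line.

Next consider
\[
F=(1-\tfrac12\xi^2,\ \xi-\xi^2)\qquad\text{and}\qquad F=1-2\xi^3,
\]
for which $U=2\xi^3-\frac54\xi^4$ and $U=4\xi^3(1-\xi^3)$. Each has a homoclinic separatrix with $x_\pm=0$ and $r_\pm=3$. These satisfy the condition of the conjecture, but they are not metric lines by Lemma \ref{l cubic}.

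(ii) Consider the families
\[
F_\lambda=1-\lambda\xi^2(1-\xi),\quad\lambda_*:=\tfrac{27}2;\qquad\qquad F_\lambda=1-\lambda\xi^2(1-\xi)^2,\quad\lambda_*:=32 .
\]
For $0<\lambda\leq\lambda_*$, let $\gamma_\lambda^k$ be the trajectory through a fixed point with $x(0)=\frac14$ and $\dot x(0)>0$. For $\lambda<\lambda_*$ it is homoclinic in the first family and heteroclinic in the second, with $r_\pm=2$ and $F_\lambda(x_\pm)=1$.

For $\lambda=\lambda_*$ the minimum of $F_\lambda$ on $[0,1]$ is $-1$. Hence $F_\lambda(x_-)=1$ and $F_\lambda(x_+)=-1$, and $\gamma^k_{\lambda_*}$ is not a metric line by \cite[Corollary 1.5]{BLP} or Theorem \ref{t main}. The trajectories depend continuously on $\lambda$, and pointwise limits of metric lines are metric lines. So $\gamma_\lambda^k$ is not a metric line for $\lambda$ close to $\lambda_*$.
\end{proof}

\subsection{Slow convergence}
\begin{proof}[Proof of Theorem \ref{t sharp}(i)]
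For an integer $\nu\geq1$, let
\[
F=\big(1-\tfrac12\xi^{2\nu}-\xi^{4\nu},\ \xi^\nu\big),\qquad U=\xi^{4\nu}\big(\tfrac74-\xi^{2\nu}-\xi^{4\nu}\big).
\]
There is a homoclinic separatrix with $x_\pm=0$, $\nu_\pm=\nu$ and $r_\pm=4\nu$. By Theorem \ref{t jets} it is a metric line in $J^k(\R,\R^2)$ for large $k$. Near its ends, $|u-v|^p\df t$ is comparable to $\xi^{(p-2)\nu}\df\xi$. This is not integrable at $0$ once $\nu\geq1/(2-p)$.
\end{proof}

\subsection{A metric line without limit velocity}
We build a control system in which a variable $z$ has to decay slowly. Its effect on the other variables then has to be compensated by sharp turns at arbitrarily late times.

\begin{proof}[Proof of Theorem \ref{t sharp}(ii)]
Fix a small $\eps>0$ and put $g(z):=z(\eps-z)$. On states $\xi=(a,b,z,w)\in\R^3\times\R^{14}$ consider the system
\[
\dot w_1=a^2(\dot y+\dot b)+g(z)^{14}\dot y,\qquad\dot w_{i+1}=w_i\dot y\quad(1\leq i\leq13),
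\]
with control $u=(\dot a,\dot b,\dot z,\dot y)\in\R^4$. It is bracket-generating: the fields of $a$ and $b$ generate $\partial_{w_1}$, and brackets with the field of $y$ give the other $\partial_{w_i}$. The proper function
\[
q:=a^2+a^4+b^2+g(z)^4+g(z)^{28}+|w|^2
\]
vanishes only at $\xi_-:=(0,0,\eps,0)$ and $\xi_+:=0$. Along trajectories, $|\dot q|\leq C(1+q)|u|$. Here and in Steps 1--3, the constants $c,C$ do not depend on $\eps$.

Adjoin the variables $y$ and $\int q\,\df y$. The four resulting vector fields are polynomial and triangular, so they are complete and generate a nilpotent Lie algebra. By Palais' theorem \cite{Pal} they come from a right action of the free Carnot group $G$ of rank $4$ and sufficiently large step. Hence, from a given initial state, two controls with the same end-point in $G$ produce the same final $\xi$, the same $\int\df y$ and the same $\int q\,\df y$.

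\emph{Step 1: a minimizer.} Put $\hat q:=\min\{q,\frac12\}$. Among trajectories with $\xi(\pm\infty)=\xi_\pm$ we minimize the parametrization-invariant cost
\[
\mathcal A:=\int\big(|u|-(1-\hat q)\dot y\big)\df t=\int\big((1-\hat q)(|u|-\dot y)+\hat q|u|\big)\df t .
\]
Moving $z$ alone shows that $\inf\mathcal A\leq\eps$. Motion in $y$ alone at $\xi_\pm$ has no cost. So we can take a minimizing sequence $\xi_n$ with unit speed on all of $\R$, with cost at most $2\eps$, and with $z_n(0)=\eps/2$. Along it $\hat q$ is uniformly Lipschitz and has integral at most $2\eps$, so $q\leq C\sqrt\eps\leq\frac14$.

A subsequence converges locally uniformly, with weakly converging controls, to a trajectory $\xi$ with $|u|\leq1$ and
\begin{equation}\label{e cost}
\int_\R\big(1-(1-q)\dot y\big)\df t\leq\inf\mathcal A .
\end{equation}
Then $\int q\leq\eps$ and $\int(1-\dot y)\leq2\eps$. In particular, $\xi$ tends to a zero of $q$ at each end.

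Suppose that $\xi(+\infty)=\xi_-$. For $T\geq1$, the cost of $\xi_n|_{(-\infty,T]}$ has a positive lower bound independent of $n$ and $T$, because $z_n(0)=\eps/2$. For large $T$ and then large $n$, Chow's theorem lets us replace this part by an arbitrarily short path from $\xi_-$. This contradicts the choice of $\xi_n$. So $\xi(+\infty)=\xi_+$, and likewise $\xi(-\infty)=\xi_-$. By \eqref{e cost}, $\xi$ is a minimizer and $|u|=1$. Let $\gamma$ be a curve in $G$ with control $u$.

\emph{Step 2: $\gamma$ is a metric line.} Suppose that a shorter unit-speed curve joins two points of $\gamma$. Let $\bar q$ be the maximum of $q$ along the corresponding trajectory. If $\bar q\leq\frac12$, substituting this curve decreases $\mathcal A$, which is impossible. If $\bar q>\frac12$, then along it
\[
\int\frac q{\bar q}\,\df t\leq\int(1-\dot y)\,\df t+\frac1{\bar q}\int q\,\df y\leq4\eps .
\]
But $q$ passes from $\bar q/2$ to $\bar q$ with $|\dot q|\leq C\bar q$, so the left side is at least $c$. This is a contradiction for small $\eps$.

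\emph{Step 3: $z$ decays slowly.} We claim that
\begin{equation}\label{e slow}
\int_{t_0}^\infty\dot z^2\,\df t\leq C\zeta^3\qquad\text{whenever }\zeta:=z(t_0)\in(0,\eps].
\end{equation}
Keep $a,b,y$. Replace $z$ after $t_0$ by the function $\tilde z$ that decreases linearly to $0$ in time $1/\zeta$ and then stays at $0$. Divide $[t_0,\infty)$ into intervals $I_n$ of length $14$. Let $g_n$ and $\tilde g_n$ be the maxima of $|g(z)|$ and $|g(\tilde z)|$ on $I_n$. These tend to $0$ with $\eps$, uniformly in $n$. If the new and the old $w$ agree at the start of $I_n$, they differ by $O(g_n^{14}+\tilde g_n^{14})$ on $I_n$. We restore agreement at the end of $I_n$ as follows.

A rectangular loop in the $(a,b)$-plane, with $z,y$ frozen, changes only $w_1$. It can change $w_1$ by any amount $\alpha$ using length at most $4|\alpha|^{1/3}$: take a first side that increases $|a|$ by $|\alpha|^{1/3}$. Insert such loops at $14$ times $t_i\in I_n$ spaced by $1$. At the end $T$ of $I_n$, their effect on $w_{j+1}$ is $\sum_i\alpha_i(y(T)-y(t_i))^j/j!$. The nodes $y(T)-y(t_i)$ are bounded and $\frac12$-separated, since $\int(1-\dot y)\leq2\eps$. Solving this Vandermonde system, we cancel the discrepancy with $|\alpha_i|\leq C(g_n^{14}+\tilde g_n^{14})$.

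The new trajectory tends to $\xi_+$ and stays in $\{q\leq\frac12\}$. Outside the loops its speed is at most $1+\frac12(\dot{\tilde z}^2-\dot z^2)$. So on $I_n$ the cost increases by at most
\[
\int_{I_n}\Big(\tfrac12\dot{\tilde z}^2-\tfrac12\dot z^2-g(z)^4\dot y\Big)\df t+Cg_n^{14/3}+C\tilde g_n^4 .
\]
The oscillation of $g(z)^4$ on $I_n$ is at most $Cg_n^3\|\dot z\|_{L^2(I_n)}$. Therefore
\[
\int_{I_n}g(z)^4\dot y\,\df t\geq7g_n^4-Cg_n^6-\tfrac14\int_{I_n}\dot z^2\,\df t .
\]
For small $\eps$ the increase is thus at most $\int_{I_n}(\frac12\dot{\tilde z}^2-\frac14\dot z^2)+C\tilde g_n^4$. The sum of these quantities is nonnegative by minimality. Since $\int\dot{\tilde z}^2=\zeta^3$ and $\sum\tilde g_n^4\leq C\zeta^3$, we get \eqref{e slow}.

For $i\geq1$, let $\tau_i$ be the first time $t\geq0$ with $z(t)=2^{-i}\eps$. By \eqref{e slow} and the Cauchy--Schwarz inequality, $\tau_{i+1}-\tau_i\geq c2^i/\eps$. It follows that $z(t)\geq c/t$ for large $t$.

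\emph{Step 4: the control has no limit.} Since $\int(1-\dot y)<\infty$, the only possible essential limit of $u$ is $(0,0,0,1)$. Suppose that $u$ has this limit. Then $\dot y\geq\frac12$ and $\dot y+\dot b\geq0$ for almost all large $t$, and we may use $y$ as a parameter. Step 3 gives $\df w_1/\df y\geq cy^{-14}$, with $c$ now depending on $\eps$.

All the $w_i$ tend to $0$. Integrating from infinity, we obtain in turn $(-1)^iw_i\geq cy^{i-14}$ for $i=1,\dots,13$. So $\df w_{14}/\df y=w_{13}\leq-c/y$, and $w_{14}$ is unbounded. This contradiction ends the proof.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l poly}}\label{a poly}
We take $W(\xi):=\eps^r\bar W(\xi/\eps)$, where $\bar Q:=\xi^r+\bar W$ is nonnegative on $[-1,\infty)$. Let $\bar\ell$ be defined from $\bar Q$ as $\ell$ is from $Q$. For $\xi>0$,
\begin{equation}\label{e ell}
\bar\ell=\xi^{r/2}+\tfrac12\bar W\xi^{-r/2}-\sqrt{\bar Q},\qquad2\bar\ell\leq\min\big\{|\bar W|\xi^{-r/2},\ \bar W^2\xi^{-3r/2}\big\}.
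\end{equation}
For $r\neq7$ we find a fixed $\bar W$, divisible by $\xi^{(r-1)/2}$, with
\begin{equation}\label{e model}
\deg\bar W<\frac{3r-2}4,\qquad\int_{-1}^0\sqrt{\bar Q}>\int_0^\infty\bar\ell .
\end{equation}
This suffices. The second inequality gives $D\geq c\eps^{r/2+1}$, and the first gives $\|W\|^2=o(\eps^{r/2+1})$. The middle term of $E$ is $O(\eps^{r/2+2})$. The last term is $\eps^{r/2+1}\int_0^{1/\eps}\eps\xi\bar\ell$, which is $o(\eps^{r/2+1})$ by dominated convergence.

\emph{The case $r=5$.} Let $\bar W:=\frac14\xi^2(1-3\xi)$. Then $\bar Q=(1+\xi)S^2$ with $S:=\xi(\xi-\frac12)$. By \eqref{e ell}, $\bar\ell$ is integrable on $(0,\infty)$. Hence
\[
\int_{-1}^LS\sqrt{1+\xi}-\int_0^L\big(\xi^{5/2}+\tfrac12\bar W\xi^{-5/2}\big)
\]
has a finite limit as $L\to\infty$. The first integral is a polynomial in $L$ times $\sqrt{1+L}$. So the expansion of the whole expression at infinity contains only odd powers of $\sqrt L$, and the limit is $0$. Consequently
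\[
\int_{-1}^0\sqrt{\bar Q}-\int_0^\infty\bar\ell=\int_{-1}^\infty(|S|-S)\sqrt{1+\xi}>0 .
\]

\emph{The case $r\geq9$.} Let $\bar W:=\xi^j\big(\frac{1-\xi}2\big)^l$, where, with $p\geq2$,
\[
(j,l,\beta):=\begin{cases}(2p,\ p,\ \frac12)&\text{if }r=4p+1,\\[2pt](2p+2,\ p-1,\ \frac32)&\text{if }r=4p+3.\end{cases}
\]
The conditions on degree and divisibility hold. We have $\bar Q\geq0$ on $[0,\infty)$, because $\bar W\geq0$ on $[0,1]$ and $|\bar W|\leq\xi^r$ on $[1,\infty)$. For $z\in[0,1]$, the inequality $\frac{1+z}2\geq\sqrt z$ gives
\[
\bar Q(-z)\geq z^{j+l/2}\big(1-z^{2p+1-l/2}\big)\geq z^{2j-2}(1-z^4).
\]
Therefore
\[
\int_{-1}^0\sqrt{\bar Q}\geq m_j:=\int_0^1z^{j-1}\sqrt{1-z^4}\,\df z .
\]
Now use the first bound in \eqref{e ell} on $(0,1)$ and the second on $(1,\infty)$. With $\mathrm B$ denoting the Beta function, we get
\[
\int_0^\infty\bar\ell\leq\Lambda_r:=\tfrac12\big(2^{-l}\,\mathrm B(\beta,l+1)+4^{-l}\,\mathrm B(\beta,2l+1)\big).
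\]
For $p=2$ we have
\[
m_4=\tfrac16>\tfrac{10}{63}=\Lambda_9,\qquad m_6=\tfrac\pi{32}>\tfrac3{35}=\Lambda_{11}.
\]
Increasing $p$ by one increases $l$ by one and $j$ by two. Clearly $\Lambda_{r+4}\leq\frac12\Lambda_r$. On the other hand $m_j$ is log-convex in $j$, so $m_{j+2}/m_j\geq m_6/m_4>\frac12$. Thus \eqref{e model} holds for all $p\geq2$.

\emph{The case $r=7$.} Here $\bar W$ depends on $\eps$. For $0\leq\theta\leq\frac12$, let
\[
\bar W:=\xi^4\big(1-\theta(1+\xi)\big),\qquad\bar Q=\xi^4(1+\xi)(\xi^2-\xi+1-\theta).
\]
Then $\bar Q\geq0$ on $[-1,\infty)$. With $L:=1/\eps$ we have $D=\eps^{9/2}f(\theta)$, where
\[
f(\theta):=\int_{-1}^L\sqrt{\bar Q}-\int_0^L\big(\xi^{7/2}+\tfrac12\bar W\xi^{-7/2}\big).
\]
First, $f(0)=\frac29(1+L^3)^{3/2}-\frac29L^{9/2}-\frac13L^{3/2}\geq0$. Next, the identity
\[
\frac{\xi^2+\xi^3}{\sqrt{1+\xi^3}}=\Big(\big(\tfrac23+\tfrac25\xi\big)\sqrt{1+\xi^3}\Big)'-\frac2{5\sqrt{1+\xi^3}}
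\]
shows that, as $L\to\infty$,
\[
f'(0)=\frac12\int_0^L\sqrt\xi\,(1+\xi)-\frac12\int_{-1}^L\frac{\xi^2+\xi^3}{\sqrt{1+\xi^3}}\longrightarrow\frac15\int_{-1}^\infty\frac{\df\xi}{\sqrt{1+\xi^3}}>0 .
\]
Finally,
\[
|f''(\theta)|=\frac14\int_{-1}^L\xi^2\sqrt{1+\xi}\,(\xi^2-\xi+1-\theta)^{-3/2}\leq C\sqrt L .
\]
Choose $\theta:=\eps^{3/4}$. Then $f(\theta)\geq c\eps^{3/4}-C\eps$, so $D\geq c\eps^{21/4}$ for small $\eps$.

The first two terms of $E$ are $O(\eps^{11/2})$. By \eqref{e ell}, the third is
\[
\eps^{11/2}\int_0^L\xi\bar\ell\leq C\eps^{11/2}\big(1+\theta^2L^{3/2}\big)=O(\eps^{11/2}).
\]
Hence $E/D=O(\eps^{1/4})$, and the lemma is proved. \qed

\end{document}
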